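\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n-1}}
\newcommand{\pa}{\partial}

\begin{document}
\title[A short proof of flow reversal]{A short proof of flow reversal for the Stokes system in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Kang and Min determined the signs of the velocity components, far from the source, for the Stokes flow in a half-space driven by a localized inflow of amplitude \((1-t)^a\) that stops at \(t=1\).
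We give a short proof of their theorems on separation points, sign changes and reversal points, for all \(n\geq2\) and \(-1<a\leq1\).
Writing the gradient of the Newtonian kernel as a time integral of the gradient of the heat kernel reduces the kernel estimates to one-dimensional integrals.
The velocity can then be compared, at every height and on both sides of \(t=1\), with one solution of the heat equation on the half-line.
The comparison also shows that for \(t>1\) the normal velocity changes sign at the height \(|x'|/\sqrt{n-1}+O(\sqrt t)\).
\end{abstract}
\maketitle

\section{Introduction}

When a viscous fluid is injected through a small part of a wall and the injection stops, the fluid next to the wall flows back toward the source.
Chang, Kang and Min \cite{CKM} proved this for the Stokes system and found the thickness of the reversed region.
The aim of this paper is to give a simpler proof of their results.

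In \(\R^n_+=\Rn\times(0,\infty)\), \(n\geq2\), the velocity \(w\) and the pressure \(p\) satisfy
\begin{equation}\label{stokes}
\pa_tw-\Delta w+\nabla p=0,\qquad \nabla\cdot w=0,\qquad w|_{t=0}=0,\qquad w(x',0,t)=\psi(x')\phi(t)\mathbf e_n .
\end{equation}
Here \(\psi\geq0\) has compact support, and \(\phi\geq0\) equals \((1-t)^a\) just before \(t=1\) and vanishes afterward.
For large \(|x'|\) the picture obtained in \cite{CKM} has three parts.
\begin{enumerate}
\item After \(t=1\), the outward tangential component and the normal component are negative near the wall and positive far from it.
\item Just before \(t=1\), the tangential flow is already reversed if \(a>0\), but not if \(a<0\).
\item The reversed region shrinks to the wall as \(t\downarrow1\) exactly when \(a\leq-\frac12\).
\end{enumerate}

\medskip
\noindent{\bf Separation in boundary-layer models.}
For the stationary Prandtl equations, Dalibard and Masmoudi \cite{DM} proved separation under an adverse pressure gradient, and Iyer and Masmoudi \cite{IM} studied solutions with reversed flow.
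We use only the oldest boundary-layer model, which goes back to Stokes \cite{Stokes}: a uniform stream along a plane wall is corrected by a solution of the one-dimensional heat equation.

\medskip
\noindent{\bf The Stokes system in the half-space.}
The solution formula for \eqref{stokes} is due to Golovkin \cite{Go} and Solonnikov \cite{So}; see also \cite{KLLT}.
Kang \cite{Ka} showed that a localized flux can create an unbounded normal derivative away from its support.
For more regular time profiles, Chang and Kang \cite{CK} related separation to the sign of a singular integral of \(\phi\), and Kang and Min \cite{KM} located separation times by expressing the boundary kernels through confluent hypergeometric functions.
These two papers study derivatives of the solution on the wall.

To our knowledge, the only earlier proof of the theorems below is the one in \cite{CKM}.
It estimates convolutions of the heat and Newtonian kernels by dividing \(\Rn\) into regions.
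It then determines the size of the resulting time integrals in each range of \(x_n\), \(t\) and \(a\), and compares the terms range by range.

\medskip
\noindent{\bf The mechanism.}
Let \(h(x_n,t)\) solve the heat equation on the half-line with boundary value \(\phi\), let \(H=\int_0^{x_n}h\), and let \(u\) be the potential flow with normal velocity \(\psi\) on the wall.
Near the wall, a tangential component \(w_i\) is close to \(u_i(x',0)(\phi-h)\).
Above this layer \(h\) is exponentially small, and the other contributions to \(w_i\) are positive.
The normal component is close to \(\phi u_n-H\pa_nu_n\).

Two things make the proof short.
First, the classical subordination identity \(\nabla N=-\int_0^\infty\nabla\Gamma\,ds\) (see \cite[Chapter III]{St}) turns each spatial convolution into an integral in one variable, whose sign and size can be read off.
Second, we estimate \(w\) directly in terms of \(h\), by four inequalities that do not use the form of \(\phi\) (Lemma \ref{lem-velocity}).
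The height at which \(w_i\) changes sign then depends on one number \(X\), defined in \eqref{X}, and it is enough to distinguish large \(X\) from bounded \(X\).

Several ideas are taken from \cite{CKM}.
Our three terms for \(w_i\) are those of the decomposition used there, and the subtraction of \(\phi(t)\) near the wall appears there and in \cite{CK}.
Monotone functions comparable to \(H\) and \(h/x_n\) are used at the end of the proof of \cite[Proposition 3.7]{CKM} to join the separate ranges.
The deduction of the remaining statements from Theorem \ref{thm-sign} also follows \cite{CKM}.
The only result that we use without proof is the solution formula \eqref{rep}.

\subsection{Main results}
The definitions and statements in this subsection are those of \cite{CKM}, in slightly different notation.

\begin{definition}\label{def-sep}
Let \(i<n\).
We call \((x',0,t_*)\) a {\bf separation point} for \(w_i\) if one of the two functions \(v=\pm w_i(x',\cdot,\cdot)\) has the following property.
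There are \(\delta_0,\delta_1,\delta_2>0\), a positive function \(\alpha\) on \((t_*-\delta_1,t_*)\), and nondecreasing functions \(\beta_1\leq\beta_2\) from \((t_*,t_*+\delta_2)\) to \((0,\delta_0)\), such that
\begin{itemize}
\item[(i)] for \(t_*-\delta_1<t<t_*\), \(v(\cdot,t)>0\) on \((0,\alpha(t))\);
\item[(ii)] for \(t_*<t<t_*+\delta_2\), \(v(\cdot,t)<0\) on \((0,\beta_1(t))\) and \(v(\cdot,t)>0\) on \((\beta_2(t),\delta_0)\);
\item[(iii)] \(\beta_2(t)\to0\) as \(t\downarrow t_*\).
\end{itemize}
\end{definition}

\begin{definition}\label{def-rev}
Let \(1\leq j\leq n\).
We call \((x',x_n^*,t_*)\) a {\bf reversal point} of \(w_j\) if for every \(t\) near \(t_*\) one can choose heights \(0<f_1(t)<f_3(t)<f_2(t)\), with \(f_3(t_*)=x_n^*\), such that
\[
w_j(x',f_3(t),t)=0,\qquad w_j(x',f_1(t),t)\,w_j(x',f_2(t),t)<0 .
\]
\end{definition}

The data are nonnegative functions \(\psi\in C_c^\infty(\{|x'|<\frac12\})\), \(\psi\not\equiv0\), and \(\phi\in C^\infty([0,1))\), with \(\phi=0\) outside \((0,1)\) and
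\[
\phi(s)=(1-s)^a\quad\text{for }\tfrac12<s<1,\qquad -1<a\leq1 .
\]
Put \(M:=\int_0^{1/2}\phi\,ds>0\), and let \(w\) be the solution given by \eqref{rep}.
The positive constants \(c,C\), and those implicit in \(\lesssim\), \(\approx\) and \(O(\cdot)\), depend only on \(n\), \(a\) and \(M\).
From now on, \emph{the letter \(i\) denotes an index with \(1\leq i\leq n-1\) and \(x_i\geq\frac12|x'|\)}.
Statements about \(w_n\) hold for every direction of \(x'\).

For \(1<t<\frac98\) let
\[
X_a:=|x'|^2(t-1)^{-a-\frac12}\quad\text{if }a<-\tfrac12,\qquad X_a:=|x'|^2|\ln(t-1)|^{-1}\quad\text{if }a=-\tfrac12 .
\]
The height of the tangential sign change is
\[
Z_a(x',t):=\begin{cases}
\bigl(t\ln(|x'|^2/t)\bigr)^{\frac12}, & t\geq\frac98,\\
(\ln|x'|)^{\frac12}, & 1<t<\frac98,\ a>-\frac12,\\
\min\bigl\{X_a^{\frac1{1-2a}},(\ln(e+X_a))^{\frac12}\bigr\}, & 1<t<\frac98,\ a\leq-\frac12,\\
\bigl(\min\{\ln|x'|,|\ln(1-t)|\}\bigr)^{\frac12}, & \frac78<t<1,\ a>0.
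\end{cases}
\]
We say that \(w_i\) {\bf changes sign at height \(Z_a\)} if there are \(0<y_-\leq y_+\), both \(\approx Z_a(x',t)\), such that
\[
w_i(x',x_n,t)<0\quad\text{for }0<x_n<y_-,\qquad w_i(x',x_n,t)>0\quad\text{for }x_n>y_+ .
\]
Since \(w_i(x',\cdot,t)\) is continuous, its zero set is then a nonempty subset of \([y_-,y_+]\).
We also set
\[
\mu_1:=\frac1{2\sqrt{n-1}},\qquad \mu_2:=\frac2{\sqrt{n-1}} .
\]
The following statements hold with suitable constants \(c_*,R_*>1\), \(0<\tau_0<\frac18\) and \(\eta_0>0\) that depend only on \(n\), \(a\) and \(M\).

\begin{theorem}[\bf Separation points]\label{thm-sep}
Let \(|x'|>R_*\).
\begin{itemize}
\item[(i)] If \(a\leq-\frac12\), then \((x',0,1)\) is a separation point for \(w_i\), and one can take \(\beta_1\approx\beta_2\approx X_a^{1/(1-2a)}\).
\item[(ii)] If \(a>-\frac12\), then \(w_i<0\) whenever \(0<x_n<\frac12\) and \(1<t<\frac98\), and \((x',0,1)\) is not a separation point for \(w_i\).
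\end{itemize}
\end{theorem}

The next theorem is the central one; the other statements follow from it.

\begin{theorem}[\bf Signs and zeros]\label{thm-sign}
\leavevmode
\begin{itemize}
\item[(i)] Suppose that \(t>1\) and \(|x'|>c_*(1+\sqrt t)\).
\begin{itemize}
\item[(a)] \(w_i\) changes sign at height \(Z_a\). If \(a>-\frac12\) and \(t<\frac98\), one can take \(y_-\geq\frac12\).
\item[(b)] \(w_n\) is negative for \(0<x_n<\mu_1|x'|\) and positive for \(x_n>\mu_2|x'|\). For \(a>0\) the same is true at \(t=1\).
\end{itemize}
\item[(ii)] Suppose that \(|x'|>R_*\).
\begin{itemize}
\item[(a)] Let \(a<0\). Then \(w_i>0\) at all heights for \(1-\tau_0<t<1\). If \(\phi\leq2^{-a}\) on \((0,\frac12)\), then \(w_n>0\) at all heights for \(\frac12<t<1\).
\item[(b)] Let \(a>0\) and \(1-\tau_0<t<1\). Then \(w_i\) changes sign at height \(Z_a\), with \(y_-\geq\frac12\). The component \(w_n\) is negative for \(0<x_n\leq1\) and positive for \(x_n>\mu_2|x'|\). If \((1-t)^a|x'|\leq\eta_0\), it is negative for \(0<x_n<\mu_1|x'|\).
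\end{itemize}
\end{itemize}
\end{theorem}

\begin{cor}\label{cor}
In Theorem \ref{thm-sign}(i), and in Theorem \ref{thm-sign}(ii)(b) with \((1-t)^a|x'|\leq\eta_0\), we have \(y_+<\mu_1|x'|\).
Thus the signs of \((w_i,w_n)\) are \((-,-)\) for \(0<x_n<y_-\), \((+,-)\) for \(y_+<x_n<\mu_1|x'|\), and \((+,+)\) for \(x_n>\mu_2|x'|\).
\end{cor}

\begin{theorem}[\bf Reversal points]\label{thm-rev}
Let \(|x'|>c_*(1+\sqrt{t_*})\) if \(t_*>1\), and \(|x'|>R_*\) if \(t_*\leq1\).
Consider reversal points of the form \((x',x_n^*,t_*)\).
\begin{itemize}
\item[(i)] If \(t_*>1\), then \(w_n\) has one with \(x_n^*\approx|x'|\).
If \(a>0\) and \(1-\tau_0<t_*\leq1\), it has one with \(1<x_n^*\lesssim|x'|\), and one can take \(x_n^*\approx|x'|\) when \((1-t_*)^a|x'|<\eta_0\).
If \(a<0\), \(\phi\leq2^{-a}\) on \((0,\frac12)\) and \(\frac12<t_*<1\), it has none.
\item[(ii)] If \(t_*>1\), then \(w_i\) has one with \(x_n^*\approx Z_a(x',t_*)\).
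\item[(iii)] If \(1-\tau_0<t_*<1\), then \(w_i\) has one with \(x_n^*\approx Z_a(x',t_*)\) when \(a>0\), and none when \(a<0\).
\end{itemize}
\end{theorem}

\begin{remark}[Comparison with \cite{CKM}]
These are Theorems 1.5 and 1.6, Corollary 1.7 and Theorem 1.10 of \cite{CKM}; our \(\mu_1,\mu_2\) also serve as the constants \(\gamma_1,\gamma_2\) there.
The proof gives slightly more.
The constants do not depend on \(\psi\).
The zeros of \(w_n\) lie at \(|x'|/\sqrt{n-1}+O(\sqrt t)\) for \(t>1\), and at heights \(\approx\min\{|x'|,(1-t)^{-a}\}\) in Theorem \ref{thm-sign}(ii)(b).
For \(a<0\) and \(1-\tau_0<t<1\), the positivity of \(w_n\) needs no extra condition on \(\phi\).
See Propositions \ref{prop-n-after} and \ref{prop-n-before}.
\end{remark}

Section \ref{sec-prelim} contains the kernel estimates and the comparison of \(w\) with \(h\).
We treat \(t>1\) in Section \ref{sec-after} and \(t<1\) in Section \ref{sec-before}, which ends with the proofs of the theorems.
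The elementary bounds on \(h\) are proved in the Appendix.

\section{Preliminaries}\label{sec-prelim}

Multiplying \(\psi\) by a positive number changes no sign, so we assume \(\int\psi=1\).
We fix \(x'\), usually omit it from the notation, and write
\[
r=|x'|,\qquad y=x_n,\qquad \rho=|x| .
\]
Our standing assumptions are
\begin{equation}\label{standing}
t>\tfrac12,\qquad t\neq1\ \text{ if }a\leq0,\qquad r\geq c_*(1+\sqrt t),\qquad c_*\geq2 .
\end{equation}
We shall increase \(c_*\) and decrease \(\tau_0\) finitely many times; this does not affect the constants \(c,C\).
At the end we put \(R_*=3c_*\), so that \(r>R_*\) implies \(r>c_*(1+\sqrt t)\) for all \(t<\frac98\).

Let \(\Gamma\) and \(\Gamma'\) be the heat kernels of \(\R^n\) and \(\Rn\).
Let \(N\) be the Newtonian kernel, so that \(2\nabla N(x)=\kappa x|x|^{-n}\) with \(\kappa=2/|\mathbb S^{n-1}|\), and let \(*\) denote convolution in \(x'\).
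Put \(u:=2\nabla N*\psi\).
The Golovkin--Solonnikov formula (\cite{Go,So}; see \cite[(2.15)]{KLLT}), which is the definition of \(w\) in \cite{CKM}, reads
\begin{equation}\label{rep}
\begin{split}
w_j(x,t)&=\phi(t)u_j(x)+\int_0^t\bigl(K_j(\cdot,y,\tau)*\psi\bigr)(x')\,\phi(t-\tau)\,d\tau,\\
K_j(x,\tau)&=-2\delta_{jn}\pa_n\Gamma(x,\tau)+4\pa_{x_n}\int_{\Rn\times(0,x_n)}\pa_n\Gamma(z,\tau)\,\pa_jN(x-z)\,dz .
\end{split}
\end{equation}

\subsection{Integral estimates}
We use the one-dimensional kernels
\[
G(y,s):=(\pi s)^{-\frac12}e^{-\frac{y^2}{4s}},\qquad k(y,s):=-\pa_yG(y,s)=\frac y{2s}G(y,s).
\]
They satisfy \(2\Gamma(x,s)=G(y,s)\Gamma'(x',s)\), \(\pa_yk=-\pa_sG\) and, for \(y>0\),
\begin{equation}\label{k}
\int_0^\infty k(y,s)\,ds=1,\qquad \int_0^yk(z,s)\,dz=\frac{1-e^{-y^2/4s}}{\sqrt{\pi s}},\qquad s\,k(y,s)\leq\frac y{\sqrt{\pi s}} .
\end{equation}
The tangential variables enter through two functions of \(s>0\):
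\[
f(s):=\int\Gamma'(x'-\eta,s)\psi(\eta)\,d\eta,\qquad q(s):=-\pa_{x_i}f(s)=\int\frac{x_i-\eta_i}{2s}\,\Gamma'(x'-\eta,s)\psi(\eta)\,d\eta .
\]
On the support of \(\psi\) we have \(\frac34r\leq|x'-\eta|\leq\frac54r\) and \(x_i-\eta_i\geq\frac14r\).
Hence \(q>0\), and differentiating the Gaussian gives
\begin{equation}\label{gauss}
|f^{(m)}(s)|\lesssim s^{-\frac{n-1}2-m}e^{-\frac{r^2}{16s}},\qquad |q^{(m)}(s)|\lesssim s^{-\frac n2-m}e^{-\frac{r^2}{16s}},\qquad m=0,1,2 .
\end{equation}
We set \(f(0)=q(0)=0\).
The same bounds on \(x'-\eta\) give
\begin{equation}\label{u}
u_i\approx r\rho^{-n},\qquad u_n\approx y\rho^{-n},\qquad \bar u:=u_i(x',0)\approx r^{1-n} .
\end{equation}

Let \(U_j(y,\tau):=(\Gamma'(\cdot,\tau)*u_j(\cdot,y))(x')\), with \(U_j(y,0)=u_j(x',y)\), and put
\[
A:=-\pa_yU_i,\qquad B:=\pa_yU_n .
\]
Direct integration shows that \(\nabla N(x)=-\int_0^\infty\nabla\Gamma(x,s)\,ds\) for \(x\neq0\) and all \(n\geq2\).
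Since \(\Gamma'(\cdot,s)*\Gamma'(\cdot,\tau)=\Gamma'(\cdot,s+\tau)\), it follows that, for \(y>0\) and \(\tau\geq0\),
\[
U_i=\int_0^\infty G(y,s)\,q(s+\tau)\,ds,\qquad U_n=\int_0^\infty k(y,s)\,f(s+\tau)\,ds .
\]
Differentiating, and integrating by parts with \(\pa_yk=-\pa_sG\), we obtain
\begin{equation}\label{AB}
\begin{gathered}
A=\int_0^\infty k(y,s)\,q(s+\tau)\,ds,\qquad B=\int_0^\infty G(y,s)\,f'(s+\tau)\,ds,\\
\pa_yA=\pa_\tau U_i=\int_0^\infty G(y,s)\,q'(s+\tau)\,ds .
\end{gathered}
\end{equation}
The probability measure \(k(y,s)\,ds\) concentrates at \(s=0\) as \(y\to0\).
By this and \eqref{gauss}, the functions \(U_i,U_n,A,B\) extend continuously to \(y\geq0\), \(\tau\geq0\), with
\begin{equation}\label{trace}
U_n(0,\tau)=f(\tau),\qquad A(0,\tau)=q(\tau).
\end{equation}
Finally,
\begin{equation}\label{b}
B(y,0)=\int b(x'-\eta,y)\psi(\eta)\,d\eta,\qquad b(x):=2\pa_n^2N(x)=\kappa\,\frac{r^2-(n-1)y^2}{\rho^{n+2}} .
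\end{equation}
In particular, \(B(y,0)\approx r^{-n}\) for \(0\leq y\leq\mu_1r\).

\begin{lemma}\label{lem-kernel}
For \(y\geq0\) and \(0\leq\tau\leq r^2\),
\begin{gather}
|\pa_\tau U_i(y,\tau)|\lesssim\rho^{-n-1},\qquad |\pa_\tau B(y,\tau)|\lesssim\rho^{-n-2},\label{dtau}\\
ry\rho^{-n-2}\lesssim A(y,\tau)\lesssim(y+\sqrt\tau)\,r^{-n-1}.\label{A}
\end{gather}
If \(\tau>0\), then also
\begin{equation}\label{Bavg}
\int_0^yk(z,\tau)\,|B(y-z,\tau)-b(x)|\,dz\lesssim\frac{1+\sqrt\tau}{r}\,\rho^{-n}\int_0^yk(z,\tau)\,dz .
\end{equation}
\end{lemma}

\begin{proof}
For \(\sigma=s+\tau\) and fixed \(\nu>\frac12\),
\[
G(y,s)\,\sigma^{-\nu}e^{-\frac{r^2}{16\sigma}}\leq s^{-\frac12}\sigma^{-\nu}e^{-\frac{\rho^2}{16\sigma}}\lesssim s^{-\frac12}(s+\rho^2)^{-\nu}.
\]
The integral of the right side over \(s>0\) is \(C\rho^{1-2\nu}\).
By \eqref{gauss} and \eqref{AB}, the choices \(\nu=\frac{n+2}2\) and \(\nu=\frac{n+3}2\) give \eqref{dtau}.

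The upper bound in \eqref{A} follows from \(|\pa_yA|=|\pa_\tau U_i|\lesssim r^{-n-1}\) and \(A(0,\tau)=q(\tau)\lesssim\sqrt\tau\,r^{-n-1}\).
For the lower bound, the integrand of \(A\) in \eqref{AB} is positive, and for \(\rho^2<s<2\rho^2\) we have \(k(y,s)\approx y\rho^{-3}\) and \(q(s+\tau)\approx r\rho^{-n-1}\).

For \eqref{Bavg}, let \(0\leq z\leq y\) and \(\rho_z:=|(x',y-z)|\).
Then \(\rho_z\geq r\geq\sqrt\tau\) and \(\rho\leq\rho_z+z\leq\rho_z(1+z/\sqrt\tau)\).
We have \(|\nabla b|\lesssim\rho_z^{-n-1}\) on the segment from \(x\) to \((x'-\eta,y-z)\) if \(|\eta|<\frac12\).
So \eqref{dtau} and \eqref{b} give
\[
|B(y-z,\tau)-b(x)|\lesssim\frac{\tau}{\rho_z^{n+2}}+\frac{1+z}{\rho_z^{n+1}}\lesssim\frac{1+\sqrt\tau}r\,\rho^{-n}\Bigl(1+\frac z{\sqrt\tau}\Bigr)^{n+1}.
\]
It remains to note that \(\int_0^yk(z,\tau)(1+z/\sqrt\tau)^{n+1}dz\lesssim\int_0^yk(z,\tau)\,dz\).
This is clear for \(y\leq\sqrt\tau\), and for \(y\geq\sqrt\tau\) both sides are \(\approx\tau^{-1/2}\) by scaling.
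\end{proof}

The time profile enters through the following quantities, in which \(t\) is omitted:
\begin{gather*}
h(y):=\int_0^tk(y,\tau)\phi(t-\tau)\,d\tau,\qquad D(y):=\phi(t)-h(y),\\
H(y):=\int_0^yh(z)\,dz=\int_0^t\frac{1-e^{-y^2/4\tau}}{\sqrt{\pi\tau}}\,\phi(t-\tau)\,d\tau,\qquad I:=\int_0^t\frac{\phi(t-\tau)}{\sqrt{\pi\tau}}\,d\tau .
\end{gather*}
Thus \(0<H(y)<I<\infty\) for \(y>0\), and \(h(y)/y\) is decreasing.
The times without reversal will be those satisfying
\begin{equation}\label{P}
\begin{split}
&\text{either}\quad a<0\ \text{ and }\ 1-\tau_0<t<1,\\
&\text{or}\quad a<0,\quad \tfrac12<t<1\ \text{ and }\ \phi\leq2^{-a}\text{ on }(0,\tfrac12).
\end{split}
\end{equation}

\begin{lemma}\label{lem-h}
\leavevmode
\begin{itemize}
\item[(i)] If \(y\geq\sqrt t\), then \(h(y)\lesssim t^{-1}e^{-y^2/8t}\) and \(H(y/2)\gtrsim I\).
\item[(ii)] If \(t>1\), or if \(a>0\) and \(t>\frac78\), then \(D(y)\leq y\bigl(\phi(t)-ct^{-3/2}e^{-y^2/t}\bigr)\) for all \(y>0\).
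\item[(iii)] \(I\approx t^{-1/2}\) if \(t\geq\frac98\), if \(a>-\frac12\) and \(t>1\), or if \(a>0\) and \(t>\frac78\).
\item[(iv)] Let \(a\leq-\frac12\) and \(1<t<\frac98\). Then \(I\approx r^2/X_a\). For \(y\geq(t-1)^{1/4}\) we have \(H(y/2)\gtrsim I\) and \(h(y)\lesssim y^{2a}\), and if also \(y\leq\frac12\), then \(h(y)\gtrsim y^{2a}\).
\item[(v)] If \(\tau_0\) is small and \eqref{P} holds, then \(I\lesssim\phi(t)\) and \(D(y)\gtrsim\phi(t)\min\{y,1\}\) for all \(y>0\).
\end{itemize}
\end{lemma}

This lemma is proved in Appendix \ref{app}.

\subsection{Estimates of the velocity}
The convolution with \(\psi\) of the second term of \(K_j\) in \eqref{rep} is
\[
-\pa_y\int_0^yk(z,\tau)U_j(y-z,\tau)\,dz=-k(y,\tau)U_j(0,\tau)-\int_0^yk(z,\tau)\,\pa_yU_j(y-z,\tau)\,dz .
\]
For \(j=n\), the first term of \(K_n\) contributes \(k(y,\tau)f(\tau)\), which cancels \(-k(y,\tau)U_n(0,\tau)\) by \eqref{trace}.
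Therefore
\begin{align}
w_i&=\phi(t)u_i-\int_0^tk(y,\tau)U_i(0,\tau)\phi(t-\tau)\,d\tau+\int_0^t\!\!\int_0^yk(z,\tau)A(y-z,\tau)\phi(t-\tau)\,dz\,d\tau,\label{wi}\\
w_n&=\phi(t)u_n-\int_0^t\!\!\int_0^yk(z,\tau)B(y-z,\tau)\phi(t-\tau)\,dz\,d\tau.\label{wn}
\end{align}
The factors multiplying \(\phi(t-\tau)\), after integration in \(z\), are continuous for \(y,\tau>0\), and bounded by a multiple of \(\tau^{-1/2}\) locally uniformly in \(y>0\).
Moreover, \(\phi\) is integrable, and it is continuous near each \(t\) allowed in \eqref{standing}.
Hence \(w_i\) and \(w_n\) are jointly continuous in \((y,t)\) at all such times.

\begin{lemma}\label{lem-velocity}
For all \(y>0\),
\begin{gather}
-Cr^{-2}\bigl(yI+y^2\phi(t)\bigr)\leq\frac{w_i}{\bar u}-D(y)\leq Cr^{-2}yI,\label{T1}\\
\frac{w_i}{\bar u}\geq c\Bigl(\frac r\rho\Bigr)^{n+2}\bigl(\phi(t)+r^{-2}yH(y/2)\bigr)-Ch(y),\label{T2}\\
\Bigl|w_n-\int_0^yB(y-z,0)D(z)\,dz\Bigr|\lesssim r^{-n-2}y^2I,\label{N1}\\
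\bigl|w_n-\phi(t)u_n+H(y)b(x)\bigr|\lesssim\frac{1+\sqrt t}r\,\rho^{-n}H(y).\label{N2}
\end{gather}
\end{lemma}

\begin{proof}
Consider the three terms of \eqref{wi}.
By \eqref{A}, \(0\leq\bar u-u_i=\int_0^yA(z,0)\,dz\lesssim y^2r^{-n-1}\).
By \eqref{dtau}, \(|U_i(0,\tau)-\bar u|\lesssim\tau r^{-n-1}\), so the second term is \(-\bar uh(y)+O(r^{-n-1}yI)\) by the last inequality in \eqref{k}.
The third term lies between \(0\) and \(Cr^{-n-1}yI\), by \eqref{A}, \eqref{k} and \((y+\sqrt\tau)(1-e^{-y^2/4\tau})\leq2y\).
Dividing by \(\bar u\approx r^{1-n}\) gives \eqref{T1}.

For \eqref{T2}, the first term is \(\gtrsim\phi(t)r\rho^{-n}\) by \eqref{u}.
The second is at least \(-C\bar uh(y)\), because \(\tau\leq r^2\) implies \(U_i(0,\tau)\lesssim\bar u\).
In the third we keep only \(z<y/2\), where \(A(y-z,\tau)\gtrsim ry\rho^{-n-2}\).

Since \(u_n=\int_0^yB(y-z,0)\,dz\), replacing \(B(y-z,\tau)\) by \(B(y-z,0)\) in \eqref{wn} produces the integral in \eqref{N1}.
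By \eqref{dtau} and \eqref{k}, the error is \(\lesssim r^{-n-2}\int_0^yzI\,dz\).
Replacing \(B(y-z,\tau)\) by \(b(x)\) instead, and using \eqref{Bavg}, gives \eqref{N2}.
\end{proof}

We now draw the conclusions that are common to \(t>1\) and \(t<1\).
Put
\begin{equation}\label{X}
X:=\bigl(\phi(t)+t^{3/2}r^{-2}I\bigr)^{-1}.
\end{equation}

\begin{lemma}\label{lem-sign}
There are \(C_1\geq1\) and \(X_0\geq e^4\), depending only on \(n,a,M\), with the following properties.
\begin{itemize}
\item[(i)] \(w_i>0\) for \(y^2\geq C_1t\ln(e+X)\).
\item[(ii)] If \(t\) is as in Lemma \ref{lem-h}(ii) and \(X\geq X_0\), then \(w_i<0\) for \(0<y^2\leq\frac12t\ln X\), and in particular for \(0<y\leq1\).
\item[(iii)] If \(c_*\) is large, then \(w_n>0\) for \(y\geq\mu_2r\), and
\begin{alignat}{2}
\rho^nw_n&\leq Cy\phi(t)-cH(y)&\qquad&\text{for }0<y\leq\mu_1r,\label{Nup}\\
\rho^nw_n&\geq cy\phi(t)-CI&&\text{for }y>0.\label{Nlow}
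\end{alignat}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let \(y\geq\sqrt t\).
Since \(r^2\geq t\), we have \((\rho/r)^{n+2}\lesssim e^{y^2/16t}\).
By Lemma \ref{lem-h}(i) and \(t>\frac12\),
\[
\phi(t)+r^{-2}yH(y/2)\gtrsim\phi(t)+r^{-2}\sqrt t\,I\geq(2tX)^{-1}.
\]
So \eqref{T2} gives \(t\,w_i/\bar u\geq cX^{-1}e^{-y^2/16t}-Ce^{-y^2/8t}\), which is positive when \(e^{y^2/16t}>CX/c\).

(ii) By \eqref{T1}, Lemma \ref{lem-h}(ii) and \(t^{3/2}\phi(t)\leq\phi(t)\), for \(y^2\leq\frac12t\ln X\) we have
\[
t^{3/2}\,\frac{w_i}{\bar u}\leq y\bigl(CX^{-1}-ce^{-y^2/t}\bigr)\leq y\bigl(CX^{-1}-cX^{-1/2}\bigr).
\]
This is negative if \(X_0\) is large.

(iii) By \eqref{b}, the bounded function \(\rho^nb(x)\) is at least \(\frac35\kappa\) for \(y\leq\mu_1r\) and at most \(-\frac35\kappa\) for \(y\geq\mu_2r\).
All three claims follow from \eqref{N2}, since \((1+\sqrt t)/r\leq1/c_*\), \(u_n\approx y\rho^{-n}\) and \(0<H<I\).
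\end{proof}

\section{Signs and zeros of the velocity components for \texorpdfstring{\(t>1\)}{t>1}}\label{sec-after}

In this section \(\phi(t)=0\), so that \(D=-h\) and \(X=r^2/(t^{3/2}I)\).

\subsection{Tangential components}

\begin{proposition}\label{prop-t-after}
For \(t>1\) and large \(c_*\), \(w_i\) changes sign at height \(Z_a\).
If \(a>-\frac12\), one can take \(y_-\geq1\).
\end{proposition}

\begin{proof}
If \(t\geq\frac98\) or \(a>-\frac12\), then \(X\approx r^2/t\) by Lemma \ref{lem-h}(iii), so \(X\geq X_0\) for large \(c_*\).
Otherwise \(X\approx X_a\) by Lemma \ref{lem-h}(iv).

\smallskip\noindent
{\bf \(\bullet\) (Case 1: \(X\geq X_0\))}\quad
Here \(t\ln X\approx t\ln(e+X)\approx Z_a^2\), and the claim is Lemma \ref{lem-sign}(i) and (ii).

\smallskip\noindent
{\bf \(\bullet\) (Case 2: \(X<X_0\))}\quad
Here \(a\leq-\frac12\), \(t<\frac98\), and
\[
\ell:=X^{\frac1{1-2a}}\approx Z_a,\qquad \ell\leq X_0^{1/2},\qquad \ell^{2a-1}=X^{-1}\approx r^{-2}I .
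\]
Since \(X_a\gtrsim r^2(t-1)^{1/2}\) and \(2\leq1-2a<3\), we also have \(\ell\gtrsim r^{2/3}(t-1)^{1/4}\).
Let \(0<\theta\leq\frac12X_0^{-1/2}\).
For \(c_*\) large in terms of \(\theta\), it follows that \((t-1)^{1/4}\leq\theta\ell\leq\frac12\), so Lemma \ref{lem-h}(iv) applies at and above \(\theta\ell\).
As \(h(y)/y\) is decreasing, \eqref{T1} gives
\[
\frac{w_i}{\bar u}\leq y\Bigl(\frac CX-\frac{h(\theta\ell)}{\theta\ell}\Bigr)\leq\frac yX\bigl(C-c\,\theta^{2a-1}\bigr)\qquad\text{for }0<y\leq\theta\ell,
\]
while \eqref{T2} gives
\[
\frac{w_i}{\bar u}\geq y\Bigl(\frac cX-Cy^{2a-1}\Bigr)\geq\frac yX\bigl(c-C\theta^{1-2a}\bigr)\qquad\text{for }\ell/\theta\leq y\leq r .
\]
Fix \(\theta\) so small that the first bound is negative and the second is positive.
For large \(c_*\) we have \(r^2\geq C_1t\ln(e+X_0)\), so \(w_i>0\) for \(y\geq r\) by Lemma \ref{lem-sign}(i).
Thus we can take \(y_-=\theta\ell\) and \(y_+=\ell/\theta\).
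\end{proof}

\subsection{Normal component}

\begin{proposition}\label{prop-n-after}
Let \(t>1\), or \(t=1\) and \(a>0\).
For large \(c_*\), \(w_n<0\) for \(0<y\leq\mu_1r\) and \(w_n>0\) for \(y\geq\mu_2r\).
Every zero \(y>0\) satisfies \(y=r/\sqrt{n-1}+O(\sqrt t)\).
\end{proposition}

\begin{proof}
The signs are given by Lemma \ref{lem-sign}(iii) with \(\phi(t)=0\).
At a zero we therefore have \(\rho\approx r\), and \eqref{N2} and \eqref{b} give \(|r^2-(n-1)y^2|\lesssim r\sqrt t\).
\end{proof}

\section{Signs and zeros of the velocity components for \texorpdfstring{\(t<1\)}{t<1}}\label{sec-before}

In this section \(\phi(t)=(1-t)^a\), \(c_*\) is large and \(\tau_0\) is small.

\subsection{Tangential components}

\begin{proposition}\label{prop-t-before}
\leavevmode
\begin{itemize}
\item[(i)] Under \eqref{P}, \(w_i>0\) for all \(y>0\).
\item[(ii)] If \(a>0\) and \(1-\tau_0<t<1\), then \(w_i\) changes sign at height \(Z_a\), with \(y_-\geq1\).
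\end{itemize}
\end{proposition}

\begin{proof}
(i) Since \(\phi(t)\geq1\), we have \(X\leq1\), so \(w_i>0\) for \(y^2\geq2C_1\) by Lemma \ref{lem-sign}(i).
For \(y^2\leq2C_1\), \eqref{T1} and Lemma \ref{lem-h}(v) give \(w_i/\bar u\geq y\phi(t)(c-Cr^{-2})>0\).

(ii) By Lemma \ref{lem-h}(iii), \(X\approx\min\{r^2,(1-t)^{-a}\}\).
Hence \(X\geq X_0\) and \(t\ln X\approx t\ln(e+X)\approx Z_a^2\), and the claim is Lemma \ref{lem-sign}(i) and (ii).
\end{proof}

\subsection{Normal component}

\begin{proposition}\label{prop-n-before}
\leavevmode
\begin{itemize}
\item[(i)] Under \eqref{P}, \(w_n>0\) for all \(y>0\).
\item[(ii)] Let \(a>0\) and \(1-\tau_0<t<1\). For a suitable \(\eta_0>0\), we have \(w_n<0\) if \(0<y\leq1\) or \(0<y\leq\min\{\mu_1r,\eta_0/\phi(t)\}\), and \(w_n>0\) if \(y\geq\min\{\mu_2r,C/\phi(t)\}\).
\end{itemize}
\end{proposition}

\begin{proof}
Recall that \(B(y-z,0)\approx r^{-n}\) in \eqref{N1} when \(y\leq\mu_1r\).

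(i) By Lemma \ref{lem-h}(v), \(I\lesssim\phi(t)\).
So \eqref{Nlow} gives \(w_n>0\) for \(y\geq Y\), where \(Y\) depends only on \(n,a,M\).
We may assume \(Y\leq\mu_1r\).
For \(y\leq Y\), \eqref{N1} and Lemma \ref{lem-h}(v) give \(r^nw_n\geq y^2\phi(t)(c-Cr^{-2})>0\).

(ii) Here \(I\approx1\), so the positivity follows from Lemma \ref{lem-sign}(iii).
Since \(\phi(t)\leq\tau_0^a\) is small, Lemma \ref{lem-h}(ii) gives \(D(z)\leq-cz\) for \(z\leq1\).
For \(y\leq1\), \eqref{N1} then gives \(r^nw_n\leq y^2(-c+Cr^{-2})<0\).
For \(1\leq y\leq\mu_1r\) we have \(H(y)\geq-\int_0^1D\,dz\gtrsim1\), so \eqref{Nup} gives \(w_n<0\) if \(y\phi(t)\leq\eta_0\) and \(\eta_0\) is small.
\end{proof}

We can now prove the statements of the introduction.

\begin{proof}[Proof of Theorem \ref{thm-sign}]
Part (i) is contained in Propositions \ref{prop-t-after} and \ref{prop-n-after}.
Part (ii) is contained in Propositions \ref{prop-t-before} and \ref{prop-n-before}; for its last assertion, note that \(\phi(t)r\leq\eta_0\) implies \(\mu_1r\leq\eta_0/\phi(t)\).
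\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sep}]
(i) For fixed \(x'\), \(X_a\) increases with \(t\) and tends to \(0\) as \(t\downarrow1\), and \(Z_a=X_a^{1/(1-2a)}\) while \(X_a\leq1\).
By Theorem \ref{thm-sign}(i)(a), there are \(c,C\) with \(\beta_1:=cZ_a\leq y_-\) and \(\beta_2:=CZ_a\geq y_+\).
Choose \(\delta_2<\frac18\) so that \(X_a\leq1\) and \(\beta_2<1\) on \((1,1+\delta_2)\).
In view of Theorem \ref{thm-sign}(ii)(a), Definition \ref{def-sep} holds with \(v=w_i\), \(\alpha\equiv1\), \(\delta_0=1\) and \(\delta_1=\tau_0\).

(ii) The negativity is part of Theorem \ref{thm-sign}(i)(a).
Conditions (ii) and (iii) of Definition \ref{def-sep} would force \(w_i\) to take both signs in \(0<y<\frac12\) for \(t>1\) close to \(1\), so they cannot hold.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Put \(\lambda=r^2/t\geq c_*^2\).
Since \(X_a\leq r^2\), in all cases \(Z_a^2\lesssim t\ln\lambda\).
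Hence \((y_+/r)^2\lesssim\lambda^{-1}\ln\lambda\), and \(y_+<\mu_1r\) for large \(c_*\).
The signs are then given by Theorem \ref{thm-sign}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rev}]
Suppose that \(w_j(x',y_1,t_*)<0<w_j(x',y_2,t_*)\) with \(0<y_1<y_2\).
By the continuity noted after \eqref{wn}, these inequalities persist for \(t\) near \(t_*\), and there is a zero \(f_3(t)\in(y_1,y_2)\).
With \(f_1\equiv y_1\) and \(f_2\equiv y_2\), the point \((x',f_3(t_*),t_*)\) is a reversal point.
By Theorem \ref{thm-sign}, each existence assertion follows from one of the choices
\[
(y_1,y_2)=(\tfrac12y_-,2y_+),\qquad(\tfrac12\mu_1r,2\mu_2r),\qquad(1,2\mu_2r),
\]
where we may assume \(\mu_1r>2\).
In the cases where no reversal point is claimed, the component is positive at all heights by Theorem \ref{thm-sign}(ii)(a).
\end{proof}

\appendix
\section{Proof of the auxiliary lemma}\label{app}

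We prove Lemma \ref{lem-h}.
Note that \(\int\phi=M+2^{-a-1}/(a+1)\approx1\), and that by \eqref{k},
\begin{equation}\label{D}
D(y)=\int_{-\infty}^tk(y,t-s)\bigl(\phi(t)-\phi(s)\bigr)\,ds .
\end{equation}

\smallskip\noindent
{\bf \(\bullet\) Item (i).}\quad
For \(\tau\leq t\leq y^2\) we have \(k(y,\tau)\lesssim y^{-2}e^{-y^2/8\tau}\leq t^{-1}e^{-y^2/8t}\) and \(1-e^{-y^2/16\tau}\gtrsim1\).
Insert these bounds into the definitions of \(h(y)\) and \(H(y/2)\).

\smallskip\noindent
{\bf \(\bullet\) Item (ii).}\quad
In both cases \(\phi(s)\geq\phi(t)\) for \(\frac12<s<t\).
Dropping this part of \eqref{D} gives
\[
D(y)\leq\phi(t)\int_{3/8}^\infty k(y,\tau)\,d\tau-\int_0^{1/2}k(y,t-s)\phi(s)\,ds .
\]
The first integral is at most \(y(3\pi/8)^{-1/2}\leq y\).
In the second, \(t/4\leq t-s\leq t\), so it is \(\gtrsim Myt^{-3/2}e^{-y^2/t}\).

\smallskip\noindent
{\bf \(\bullet\) Item (iii).}\quad
If \(t\geq\frac98\), then \(t-s\approx t\) for \(0<s<1\), so \(I\approx t^{-1/2}\).
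If \(\frac78<t<\frac98\), the interval \(0<s<\frac12\) contributes \(\approx M\) to \(I\).
For \(a>0\) and \(t\leq1\), the rest is bounded because \(\phi\leq1\) on \((\frac12,1)\).
For \(\delta:=t-1\in(0,\frac18)\) and any \(a\), we substitute \(\sigma=1-s\) and split at \(\sigma=\delta\):
\begin{equation}\label{I}
I\approx1+\int_0^{1/2}\frac{\sigma^a\,d\sigma}{\sqrt{\sigma+\delta}}\approx1+\delta^{a+\frac12}+\int_\delta^{1/2}\sigma^{a-\frac12}\,d\sigma .
\end{equation}
This is \(\approx1\) if \(a>-\frac12\).

\smallskip\noindent
{\bf \(\bullet\) Item (iv).}\quad
By \eqref{I}, \(I\approx\delta^{a+1/2}\) for \(a<-\frac12\) and \(I\approx|\ln\delta|\) for \(a=-\frac12\), that is, \(I\approx r^2/X_a\).
Let \(y\geq\delta^{1/4}\).
For \(\delta<\sigma<\sqrt\delta\) we have \(\tau=\sigma+\delta\leq2\sigma\leq2y^2\).
Since \(2\delta<\sqrt\delta<\frac12\), this gives
\[
H(y/2)\gtrsim\int_\delta^{\sqrt\delta}\sigma^{a-\frac12}\,d\sigma\approx I .
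\]
Next, \(k(y,\tau)\lesssim y(\tau+y^2)^{-3/2}\) and \(-2<2a<0\), so
\[
h(y)\lesssim\frac{My}{(1+y^2)^{3/2}}+y\int_0^\infty\frac{\sigma^a\,d\sigma}{(\sigma+y^2)^{3/2}}\lesssim y^{2a}.
\]
If also \(y\leq\frac12\), then \(k(y,\sigma+\delta)\approx y^{-2}\) for \(\frac12y^2<\sigma<y^2\), and this interval alone gives \(h(y)\gtrsim y^{2a}\).

\smallskip\noindent
{\bf \(\bullet\) Item (v).}\quad
Here \(\phi(t)\geq1\), and \(\phi(s)\leq\phi(t)\) for \(\frac12<s<t\).
The part \(s<0\) of \eqref{D} is at least
\[
\phi(t)\int_1^\infty k(y,\tau)\,d\tau=\phi(t)\int_0^yG(z,1)\,dz\approx\phi(t)\min\{y,1\}.
\]
In the second alternative of \eqref{P}, \(\phi\leq\phi(t)\) on all of \((0,t)\).
So the rest of \eqref{D} is nonnegative, and \(I\leq2\phi(t)\).
In the first alternative, \(\frac38\leq t-s\leq1\) for \(0<s<\frac12\), so \(k(y,t-s)\lesssim\min\{y,1\}\) there.
Hence
\[
D(y)\geq\bigl(c\phi(t)-CM\bigr)\min\{y,1\},\qquad I\lesssim M+\phi(t).
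\]
Since \(\phi(t)\geq\tau_0^a\) and \(a<0\), both claims follow for small \(\tau_0\). \qed

\end{document}
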